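# Singularities of the Radon transform for convex and other nonsmooth domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ramm and Zaslavsky computed the singularities of the Radon transform of a piecewise smooth function at generic tangent hyperplanes. We prove that the leading term of their formula holds, in almost every direction and in every dimension, when the density is Lipschitz and the boundary is locally the graph of a difference of convex functions. This covers all convex bodies and all $C^{1,1}$ domains, with no curvature hypothesis. The remainder estimate also gives the Hlawka–Herz asymptotics of the Fourier transform along almost every ray. We extend the Legendre reconstruction of the curved part of the boundary to the same class. Finally, we show that $C^{1,1}$ cannot be replaced by any weaker modulus of continuity of the normal.

## 1. Introduction

Let $n\ge2$, $d=n-1$ and $\gamma=d/2$. Let $D\subset\mathbb R^n$ be a bounded open set with boundary $\Gamma$, and let $f=\varphi\mathbf 1_D$. For $\alpha\in S^{n-1}$ put
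$$Rf(\alpha,p)=\int_{\alpha\cdot x=p}f\,d\mathcal H^{n-1},\qquad \hat f(\xi)=\int f(x)e^{-i\xi\cdot x}dx .$$
The Fourier transform of $Rf(\alpha,\cdot)$ is $\rho\mapsto\hat f(\rho\alpha)$.

### Known results

For smooth $\varphi$ and piecewise smooth $\Gamma$, Ramm and Zaslavsky [RZ] showed that near a generic tangent hyperplane $Rf$ has a singularity of type $\zeta_+^{\gamma}$ or $\zeta^\gamma\log|\zeta|$. Here $\zeta=0$ is the equation of the set of tangent hyperplanes. They showed that corners give weaker singularities, and recovered $\Gamma$ by a Legendre transform. See [RK] for a full account.

Their method allows finite smoothness. However, in a prescribed direction a $C^k$ boundary contributes in general only a $C^k$ term, even at transversal hyperplanes. So an argument that works one direction at a time needs more derivatives as $n$ grows.

On the Fourier side, the corresponding asymptotic formula for sufficiently smooth convex bodies of positive curvature is due to Hlawka [Hl] and Herz [He]. Randol [Ra] and Svensson [Sv] proved maximal estimates for $\rho^{(n+1)/2}|\hat{\mathbf 1}_D(\rho\alpha)|$ for analytic and for sufficiently smooth convex bodies, respectively.

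For $n=2$, Podkorytov's chord estimate [Po] bounds this quantity in almost every direction for every convex body. For $n\ge3$ the analogous cap estimate holds for smooth convex bodies of finite type [BNW], but fails for general convex bodies [BCT, §2].

For rough boundaries in higher dimensions, the best results I know concern the spherical $L^2$ mean of $\hat{\mathbf 1}_D(\rho\alpha)$. It is $O(\rho^{-(n+1)/2})$ for all convex bodies [BHI] and for all $C^{1,1/4}$ domains [IMM]. These mean estimates give neither that rate along individual rays nor an asymptotic formula.

### New results

Call $D$ a *DC domain* if near each boundary point, in suitable orthonormal coordinates, $D=\{x_n<g(x')\}$, where $g$ is a difference of two convex functions on $\mathbb R^d$. Interiors of convex bodies, $C^{1,1}$ domains, and transversal intersections of finitely many $C^{1,1}$ domains are DC domains.

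Let $\Gamma_*$ be the set of boundary points at which $g$ has a second-order Taylor expansion with nonsingular Hessian. There the outer normal $\nu$ and the Gauss curvature $K\ne0$ are defined. Put
$$Z(\alpha)=\{x\in\Gamma_*:\nu(x)=\pm\alpha\}.$$
For $x\in Z(\alpha)$, let $I(x)$ be the number of negative eigenvalues of the Hessian at $x$ of the function $y\mapsto\alpha\cdot y$ on $\Gamma$, and let
$$c_x=-(2\pi)^{\gamma}\,(\alpha\cdot\nu(x))\,\varphi(x)\,|K(x)|^{-1/2}.$$
Fix a real $\chi\in C_c^\infty(\mathbb R)$ equal to $1$ near $0$. With $\gamma!$ defined by the gamma function, the model singularities are
$$s_I(p)=\frac{\chi(p)}{\gamma!}\times\begin{cases}(-1)^{I/2}\,p_+^\gamma,& I\text{ even},\\ (-1)^{(n+1-I)/2}\,(-p)_+^\gamma,& I\text{ odd},\ n\text{ even},\\ (-1)^{(I+1)/2}\,\pi^{-1}p^\gamma\log|p|,& I\text{ odd},\ n\text{ odd}.\end{cases}$$
We write $\Delta_t^n$ for the $n$-th difference with step $t>0$.

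**Theorem 1.** *Let $D$ be a DC domain and let $\varphi$ be real and Lipschitz. For almost every $\alpha$, the set $Z(\alpha)$ is finite and*
$$Rf(\alpha,p)=\sum_{x\in Z(\alpha)}c_x\,s_{I(x)}(p-\alpha\cdot x)+r_\alpha(p)\qquad(p\in\mathbb R),\tag{1}$$
*where*
$$\hat r_\alpha(\rho)=o(|\rho|^{-\gamma-1})\quad(|\rho|\to\infty),\qquad \sup_p|\Delta_t^nr_\alpha(p)|=o(t^\gamma)\quad(t\to0).\tag{2}$$
*For the same $\alpha$, as $\rho\to+\infty$,*
$$\hat f(\rho\alpha)=\rho^{-(n+1)/2}\Big(e^{-i\pi(n+1)/4}\sum_{x\in Z(\alpha)}c_x\,i^{I(x)}e^{-i\rho\alpha\cdot x}+o(1)\Big).\tag{3}$$

In particular, **every convex body in $\mathbb R^n$ satisfies $\hat{\mathbf 1}_D(\rho\alpha)=O_\alpha(\rho^{-(n+1)/2})$ for almost every $\alpha$.** To my knowledge, even this consequence is new in general dimension.

Call $p$ a *principal singularity* of $Rf(\alpha,\cdot)$ if no neighbourhood $U$ of $p$ satisfies $\sup_U|\Delta^n_tRf(\alpha,\cdot)|=o(t^\gamma)$. Let $\mathcal P(\alpha)$ be the set of these points.

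**Theorem 2.** *Under the same hypotheses, the following hold.*

*(a) For almost every $\alpha$, the map $x\mapsto\alpha\cdot x$ is a bijection from $\{x\in Z(\alpha):\varphi(x)\neq0\}$ onto $\mathcal P(\alpha)$.*

*(b) Let $q(\alpha)\in\mathcal P(\alpha)$ be any measurable selection on a measurable set of directions, extended to be positively homogeneous of degree one. Almost everywhere on its domain, $q$ has an approximate gradient, and $\nabla q(\alpha)$ is the point of $Z(\alpha)$ at height $q(\alpha)$. Countably many selections recover $\mathcal H^{n-1}$-almost all of $\Gamma_*\cap\{\varphi\ne0\}$.*

With $h(\beta)=q(\beta,-1)$, part (b) reads $x'=\nabla h(\beta)$, $x_n=\beta\cdot x'-h(\beta)$. This is the Legendre transform of [RZ, Theorem 2].

**Theorem 3.** *Let $\omega$ be an increasing concave modulus of continuity with $\omega(t)/t\to\infty$ as $t\to0$. There is a bounded star-shaped domain $D\subset\mathbb R^n$ with $C^{1,\omega}$ boundary such that*
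$$\limsup_{\rho\to\infty}\rho^{(n+1)/2}|\hat{\mathbf 1}_D(\rho\alpha)|=\infty\quad\text{for almost every }\alpha .$$

Thus, among the classes $C^{1,\omega}$, the threshold for (3) is exactly $C^{1,1}$ in every dimension.

Theorem 1 identifies only the leading singularities, since in this generality the remainder need not be smooth. Corners and flat pieces go into the remainder. The exceptional null set of directions is necessary, as the face normals of a cube show.

### Method

We decompose the graph function into a tree of affinely rescaled $C^{1,1}$ pieces, and smooth each piece at a scale depending on the frequency. The smoothed pieces are summed absolutely. The smoothing errors are estimated in $L^2$, using the fact that their Radon transforms concentrate on a small set of values of $p$.

The tree combines Calderón–Zygmund stopping times with a covering in the spirit of Ewald, Larman and Rogers [ELR]. We build the covering from the logarithmic Laplace transform, following ideas of Klartag [Kl] and Bubeck–Eldan [BE]. Controlling a supremum in $\rho$ by an $L^2$ norm is modelled on the Schrödinger maximal estimates of Sjölin [Sj] and Vega [Ve].

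## 2. Reduction to a stationary phase theorem

For $u\in L^1(\mathbb R^d)$ and $\rho>0$ let
$$\mathcal F_\rho u(\beta)=(\rho/2\pi)^{d/2}\int u(x)e^{-i\rho\beta\cdot x}dx .$$
Let $P$ be a difference of convex functions on $\mathbb R^d$. Let $X(P)$ be the set of points where $P$ has a second-order Taylor expansion with nonsingular Hessian $P''$. Define
$$S_\rho[a,P](\beta)=\sum_{x\in X(P),\ \nabla P(x)=\beta}\frac{a(x)\,e^{i\pi\operatorname{sgn}P''(x)/4}}{|\det P''(x)|^{1/2}}\;e^{i\rho(P(x)-\beta\cdot x)},$$
where $\operatorname{sgn}$ denotes the signature.

The set $X(P)$ is covered by the sets
$$\{x:\ |x|\le m,\ |P(x+v)-P(x)-\nabla P(x)\cdot v|\le m|v|^2\text{ for }|v|\le1\},\qquad m\in\mathbb N,$$
and $\nabla P$ is Lipschitz on each of them. Alexandrov's theorem and the area formula [EG] therefore give, for measurable $\Psi\ge0$,
$$\int_{X(P)}\Psi\,|\det P''|\,dx=\int\sum_{x\in X(P),\ \nabla P(x)=\beta}\Psi(x)\,d\beta.\tag{4}$$

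If $P=P_1-P_2$ with $P_i$ convex, then $|\det P''|\le\det(P_1''+P_2'')$ almost everywhere. The right side is locally integrable, by (4) for $P_1+P_2$. So for almost every $\beta$, the equation $\nabla P=\beta$ has finitely many solutions in each bounded part of $X(P)$.

**Theorem 4.** *Let $g=g_1-g_2$ with $g_i$ convex on $\mathbb R^d$, and let $a$ be Lipschitz with compact support. For almost every $\beta$,*
$$\mathcal F_\rho(ae^{i\rho g})(\beta)-S_\rho[a,g](\beta)\to0\qquad(\rho\to\infty).$$

This is proved in §§3–5. We first deduce Theorems 1 and 2.

### Proof of Theorem 1

Finiteness of $Z(\alpha)$ follows from the preceding remarks.

To prove (3), use a partition of unity. In a boundary chart, $f=\varphi\mathbf 1_{\{x_n<g(x')\}}$ with $\varphi$ compactly supported. Put $a(x')=\varphi(x',g(x'))$ and $f_1=(\partial_n\varphi)\mathbf 1_D$. Integration by parts in $x_n$ gives
$$i\rho\alpha_n\hat f(\rho\alpha)=\hat f_1(\rho\alpha)-\int a(x')e^{-i\rho(\alpha'\cdot x'+\alpha_ng(x'))}dx'.$$
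For an interior piece the last integral is absent.

Since $f_1\in L^2$ has compact support, $\hat f_1\in H^1(\mathbb R^n)$. Hence, for almost every $\alpha$, the function $\rho^{d/2}\hat f_1(\rho\alpha)$ lies in $H^1(1,\infty)$ and tends to $0$.

Apply Theorem 4, or its complex conjugate, to the integral, with frequency $\rho|\alpha_n|$ and $\beta=-\alpha'/\alpha_n$. At a stationary point, $|K|=|\det g''|\,|\alpha_n|^{d+2}$ and $\alpha\cdot\nu=\alpha_n/|\alpha_n|$. So that point contributes
$$\frac i\rho\Big(\frac{2\pi}\rho\Big)^{d/2}(\alpha\cdot\nu)\,\varphi\,|K|^{-1/2}e^{-i\pi(d-2I)/4}e^{-i\rho\alpha\cdot x}$$
to $\hat f(\rho\alpha)$. This is (3).

The standard transforms of $(\pm p)_+^\gamma$ and $\mathrm{p.v.}\,1/p$ give
$$\hat s_I(\rho)=e^{-i\pi(n+1)/4}\,i^I\rho^{-\gamma-1}+O(\rho^{-\infty})\qquad(\rho\to+\infty).$$
The first estimate in (2) follows, with negative $\rho$ handled by conjugation.

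Only countably many hyperplanes meet $\Gamma$ in positive $\mathcal H^{n-1}$-measure, so $r_\alpha$ is continuous for almost every $\alpha$. Since $n>\gamma$, Fourier inversion gives
$$\sup|\Delta_t^nr_\alpha|\le\int\min(2,t|\rho|)^n|\hat r_\alpha(\rho)|\,d\rho=o(t^\gamma).\qquad\blacksquare$$

### Proof of Theorem 2

Up to a null set, $\Gamma_*$ is a countable union of pieces on which $\nu$ is bi-Lipschitz [Fe, 3.2.2]. By (4), a subset of $\Gamma_*$ is null if and only if its image under $\nu$ is null. So, outside a null set of directions, the points of $Z(\alpha)$ are listed without repetition by countably many Lipschitz maps $x_j(\alpha)$ with measurable domains.

Extend $x_j$ to be positively homogeneous of degree zero, and put $q_j(\xi)=\xi\cdot x_j(\xi)$. For $\xi,\xi'$ in its domain,
$$q_j(\xi')-q_j(\xi)-(\xi'-\xi)\cdot x_j(\xi)=\xi'\cdot(x_j(\xi')-x_j(\xi))=o(|\xi'-\xi|)$$
as $\xi'\to\xi$, because $\xi$ is normal to $\Gamma$ at $x_j(\xi)$. Thus $q_j$ has approximate gradient $x_j$ almost everywhere on its domain.

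Approximate gradients of two functions agree almost everywhere on the set where the functions agree. Hence $\{q_j=q_k\}$ is null for $j\neq k$.

The function $s_I$ is smooth away from $0$. For fixed $u$ and small $t$, the quantity $t^{-\gamma}(\Delta^n_ts_I)(tu)$ does not depend on $t$, and it is nonzero for some $u$. So (1) and (2) give (a).

A selection $q$ agrees almost everywhere with one of the $q_j$, which gives the gradient formula in (b). For the last assertion, take the smallest element of $\mathcal P(\alpha)$, the second smallest, and so on, and use (4). $\blacksquare$

## 3. A tree of $C^{1,1}$ phases

Write $B_r=B(0,r)\subset\mathbb R^d$. Call a pair $(g_1,g_2)$ of convex functions on $\mathbb R^d$ *normalized* if $0\le g_i\le1$ on $B_8$. In the next lemma and its proof, the constants $c,C,C_0$ depend only on $d$. It is essential that $C_0$ does not depend on $\Lambda$.

**Lemma 5.** *There is $C_0\ge2$ such that the following holds for all sufficiently large $\Lambda$. For every normalized pair, with $g=g_1-g_2$, there are a closed set $F$, a function $G$, countably many ellipsoids $E_j=x_j+A_jB_1\subset B_2\setminus F$ with $A_j$ positive definite, numbers $0<\varepsilon_j\le1/4$, and functions $\chi_j\in C_c^\infty(E_j)$ with $0\le\chi_j\le1$, with these properties.*

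*(a) $\|G\|_{C^{1,1}(\mathbb R^d)}\le C\Lambda$. On $B_2$ we have $|g-G|\le C\Lambda\operatorname{dist}(\cdot,F)^2$ and, almost everywhere, $|\nabla g-\nabla G|\le C\Lambda\operatorname{dist}(\cdot,F)$.*

*(b) $\sum\chi_j=1$ on $B_1\setminus F$, $\sum\mathbf 1_{E_j}\le C_0$, and $\operatorname{dist}(\cdot,F)^2\le C\varepsilon_j$ on $E_j$. Each derivative of $y\mapsto\chi_j(x_j+A_jy)$ is bounded in terms of $d$ and its order.*

*(c) After subtraction of affine functions, the functions $\varepsilon_j^{-1}g_i(x_j+A_jy)$, $i=1,2$, form a normalized pair.*

*(d) $\|A_j\|^2\le\varepsilon_j$ and $\kappa_j:=\varepsilon_j\|A_j^{-1}\|^2\le\Lambda^3$. Moreover,*
$$\sum\det A_j\le\frac{C_0}\Lambda,\qquad\sum\frac{\varepsilon_j^d}{\det A_j}\le C_0,\qquad\sum\kappa_j\det A_j\le C_0 .$$

**Proof.** *The set $F$.* Let $h=g_1+g_2+|x|^2$. Let $\mu$ be the restriction of the measure $\Delta h$ to $B_7$; its mass is at most $C$. Put
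$$F=\{x:\ \mu(B(x,r))\le\Lambda r^d\text{ for all }r>0\}.$$
This set is closed, and $|\mathbb R^d\setminus F|\le C/\Lambda$ by the maximal theorem. In particular, $\operatorname{dist}(\cdot,F)\le C\Lambda^{-1/d}$.

Let $x\in F\cap\overline B_3$, and let $u$ be $g_i$ minus a supporting affine function at $x$. The mean $\bar u(r)$ of $u$ over $\partial B(x,r)$ is convex in $r$ and vanishes at $0$. For almost every $r\le4$,
$$\bar u(r)\le r\bar u'(r)=Cr^{2-d}\Delta u(B(x,r))\le C\Lambda r^2 .$$
Since $u$ is nonnegative and subharmonic, $u(y)\le C\Lambda|y-x|^2$ for $|y-x|\le2$. For the other $y\in B_7$ this bound is trivial. By convexity, $g_i$ is differentiable at $x$ and
$$|\xi-\nabla g_i(x)|\le C\Lambda|y-x|\qquad(y\in B_6,\ \xi\in\partial g_i(y)).\tag{5}$$
Whitney's extension theorem [St, Ch. VI], applied to $(g,\nabla g)$ on $F\cap\overline B_3$, now gives $G$ satisfying (a).

Take Whitney cubes $Q$ of $\mathbb R^d\setminus F$, with sides $r_Q$, and a Whitney partition of unity $\theta_Q$ supported in $1.1Q$. The cubes $1.2Q$ have bounded overlap, and $\operatorname{dist}(\cdot,F)\asymp r_Q$ on them. Keep only those $Q$ for which $1.1Q$ meets $B_1$. For large $\Lambda$ they satisfy $1.2Q\subset B_2$. By (5),
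$$\operatorname{diam}\partial h(1.2Q)\le C\Lambda r_Q.\tag{6}$$

*Ellipsoids in one cube.* Fix $Q$ and put $\varepsilon=(c_1r_Q)^2$, where $c_1$ is a small dimensional constant. For $p\in\mathbb R^d$ consider the probability density proportional to $\exp((p\cdot y-h(y))/\varepsilon)$. Its barycentre is the gradient of
$$\Phi(p)=\varepsilon\log\int e^{(p\cdot y-h(y))/\varepsilon}dy,$$
and its covariance is $\varepsilon\Phi''(p)>0$. For each $x$, the function $\Phi(p)-x\cdot p$ tends to infinity with $|p|$. So $\nabla\Phi$ is a diffeomorphism of $\mathbb R^d$. Let $p(x)$ be its inverse and $\Sigma_x$ the corresponding covariance. Then
$$Dp(x)=\varepsilon\Sigma_x^{-1}.\tag{7}$$

A log-concave probability density $w$ with mean $0$ and identity covariance has three standard properties:

- $c\le w\le C$ on $B_c$;
- $w\le w(0)/e$ outside $B_C$;
- its third absolute moments are at most $C$.

The first is [LV, Theorem 5.14]. The second follows because the convex set $\{w>w(0)/e\}$ contains a fixed ball and has bounded volume. Log-concavity then gives exponential decay, and hence the third. We apply these facts in the coordinates $y=x+\Sigma_x^{1/2}z$.

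The first property gives
$$h(x+v)+h(x-v)-2h(x)\le C\varepsilon\qquad(v\in\Sigma_x^{1/2}B_c).\tag{8}$$
The left side is at least $2|v|^2$, so $\|\Sigma_x\|\le C\varepsilon$.

Let $x\in1.15Q$. For small $c_1$, the closed ellipsoid $x+\Sigma_x^{1/2}\overline B_C$ lies in $1.2Q$. By the second property it contains the minimum point of $h(y)-p(x)\cdot y$. Therefore
$$p(1.15Q)\subset\partial h(1.2Q).\tag{9}$$
Along each semiaxis of this ellipsoid, $h(y)-p(x)\cdot y$ increases by at least $\varepsilon$. Its slope there is at most $C\Lambda r_Q$, by (6) and (9). Hence
$$\varepsilon\|\Sigma_x^{-1}\|\le C\Lambda^2\qquad(x\in1.15Q).\tag{10}$$

Let $Y$ be the centred random vector associated with the density. Differentiating the covariance and using the third property gives
$$|\partial_v\langle\Sigma_xu,u\rangle|=\big|\mathbb E[(u\cdot Y)^2(\Sigma_x^{-1}v\cdot Y)]\big|\le C\langle\Sigma_xu,u\rangle|\Sigma_x^{-1/2}v|.$$
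Integrating along segments shows that $\frac12\Sigma_x\le\Sigma_{x+v}\le2\Sigma_x$ whenever $|\Sigma_x^{-1/2}v|\le c_2$, for a small dimensional $c_2$.

So the norms $|\Sigma_x^{-1/2}v|/c_2$ form a slowly varying metric. By [Hö, Theorem 1.4.10], there is a boundedly overlapping cover of $\mathbb R^d$ by ellipsoids $E_j=x_j+A_jB_1$, where $A_j=c_2\Sigma_{x_j}^{1/2}$. It has a subordinate nonnegative partition of unity with the derivative bounds in (b).

Keep the ellipsoids that meet $1.1Q$; they lie in $1.15Q$. Multiply their partition functions by $\theta_Q$ to get $\chi_j$, and put $\varepsilon_j=\varepsilon$. Doing this for every $Q$ gives (b).

If $\ell_i$ is a supporting affine function of $g_i$ at $x$, then $(g_i-\ell_i)(x+v)$ is at most the left side of (8). By convexity, (c) holds when $c_2$ is small. The pointwise bounds in (d) follow from $\|\Sigma_x\|\le C\varepsilon$ and (10).

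*The three sums.* On $E_j$ we have $Dp\asymp\varepsilon A_j^{-2}$, by (7). For the ellipsoids belonging to $Q$, we have $\sum\det A_j\le C|Q|$. By (9), (6) and the divergence theorem,
$$\sum\frac{\varepsilon^d}{\det A_j}\le C\int_{1.15Q}\det Dp\le C|\partial h(1.2Q)|,$$
$$\sum\kappa_j\det A_j\le C\int_{1.15Q}\operatorname{div}p\le C\Lambda|Q|.$$
Now sum over $Q$. We have $\sum|Q|\le C/\Lambda$. Also $E\mapsto|\partial h(E)|$ is a measure, the Monge–Ampère measure of $h$, and its mass on $B_2$ is at most $C$. This proves (d). $\blacksquare$

### Iteration

By dilating, subtracting affine functions and rescaling $\rho$, we may assume in Theorem 4 that $(g_1,g_2)$ is normalized and $\operatorname{supp}a\subset B_1$.

Put $N_0=2d+2$. Fix a power $\Theta$ of $4$, and then $\Lambda$ large enough for Lemma 5, such that
$$\Theta^{1/4}\ge4C_0^2,\qquad\Theta^{N_0}(2C_0)^2\Lambda^{-1/2}\le\tfrac12.\tag{11}$$
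From now on, constants in $\lesssim$ may depend on $d$, $\Lambda$ and $a$. They do not depend on the node, generation, scale or $\beta$, unless stated.

Each node $T$ of our tree has coordinates $x=x_T+A_Ty$, a height $\varepsilon_T$ and an affine function $\ell_T$. For a function $P(x)$ and $\beta\in\mathbb R^d$ put
$$P^T(y)=\varepsilon_T^{-1}(P-\ell_T)(x_T+A_Ty),\qquad\beta^T=\varepsilon_T^{-1}A_T^{\mathsf t}(\beta-\nabla\ell_T).$$
Then $P(x)-\beta\cdot x$ differs by a constant from $\varepsilon_T(P^T(y)-\beta^T\cdot y)$.

The root $T_0$ has the original coordinates, height $1$, and $\ell_{T_0}=0$. Inductively, $g^T$ is the difference of a normalized pair, and we apply Lemma 5 to that pair. The ellipsoids, with the rescalings in (c), define the children of $T$. A child has matrix $A_TA_j$ and height $\varepsilon_T\varepsilon_j$.

Let $G_T$ be the function of $x$ for which $(G_T)^T$ is the function $G$ of the lemma. Let $H_T=G_{\text{parent of }T}$, with $H_{T_0}=0$. We call $G_T$ and $H_T$ the *phases of $T$*. By (a), (b) and $\|A_j\|^2\le\varepsilon_j$,
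$$\|P^T\|_{C^{1,1}(B_3)}\lesssim1\quad\text{for both phases $P$ of }T.\tag{12}$$

Choose $\psi_{T_0}\in C_c^\infty(B_1)$ with values in $[0,1]$, equal to $1$ near $\operatorname{supp}a$. For a child $T'$ of $T$, put $\psi_{T'}(x)=\psi_T(x)\chi_j(y)$. Let
$$U_T=\operatorname{supp}\psi_T\subset E_T:=x_T+A_TB_1.$$
In the coordinates of $T$, each derivative of $\psi_T$ is bounded uniformly in $T$. Indeed, the factor from $m$ generations earlier is composed with an affine map whose linear part has norm at most $2^{-m}$.

Put
$$|T|=\det A_T,\qquad|T|^*=\frac{\varepsilon_T^d}{|T|},\qquad v_T=\frac{|T|}{\varepsilon_T^{d/2}}=\Big(\frac{|T|}{|T|^*}\Big)^{1/2},\qquad\kappa_T=\varepsilon_T\|A_T^{-1}\|^2 .$$
For the $k$-th generation $\mathcal T_k$, Lemma 5 gives $\|A_T\|^2\le\varepsilon_T\le 1$, $1\le\kappa_T\le\Lambda^{3k}$, and
$$\sum_{\mathcal T_k}\mathbf 1_{U_T}\le C_0^k,\quad\sum_{\mathcal T_k}|T|\le\Big(\frac{C_0}\Lambda\Big)^k,\quad\sum_{\mathcal T_k}|T|^*\le C_0^k,\quad\sum_{\mathcal T_k}\kappa_T|T|\le C_0^k.\tag{13}$$

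Let $\Xi[P](x)$ be any quantity depending only on $x$, $P(x)$, $\nabla P(x)$ and $P''(x)$. Then almost everywhere
$$\psi_{T_0}(\Xi[g]-\Xi[0])=\sum_T\psi_T\,(\Xi[G_T]-\Xi[H_T]).\tag{14}$$
To see this, note that the 2-jets of $g$ and $G_T$ agree almost everywhere on $\{g=G_T\}$. Hence
$$\psi_T(\Xi[g]-\Xi[G_T])=\sum_{T'\text{ child of }T}\psi_{T'}(\Xi[g]-\Xi[H_{T'}]).$$
Now iterate. By (13), almost every $x$ lies in only finitely many $U_T$.

### Weights

Summing over the two phases $P$ of $T$, define
$$m_T(\beta)=\sum_P\ \sup_{0<r\le1}r^{-d}\int_{B_2}\Big(1+\frac{|\nabla P^T(y)-\beta^T|}r\Big)^{-N_0}dy .$$
As a function of $\beta^T$, this is bounded by a constant times the Hardy–Littlewood maximal function of a measure of bounded mass. It is also $O(|\beta^T|^{-N_0})$ for large $|\beta^T|$. The weak $(1,1)$ inequality and $d\beta=|T|^*d\beta^T$ give $\int m_T^{1/2}d\beta\lesssim|T|^*$. By (13) and Hölder's inequality,
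$$\int\Big(\sum_{\mathcal T_k}m_T\Big)^{1/2}d\beta\lesssim C_0^k,$$
$$\int\Big(\sum_{\mathcal T_k}v_Tm_T\Big)^{1/2}d\beta\lesssim\sum_{\mathcal T_k}|T|^{1/4}(|T|^*)^{3/4}\le C_0^k\Lambda^{-k/4}.$$
Consequently, for almost every $\beta$ there is a finite $M(\beta)\ge1$ such that, for all $k$,
$$\sum_{j\le k}\sum_{\mathcal T_j}m_T(\beta)\le M(\beta)(2C_0)^{2k},\qquad\sum_{\mathcal T_k}v_Tm_T(\beta)\le M(\beta)(2C_0)^{2k}\Lambda^{-k/2}.\tag{15}$$

**Lemma 6.** *Let $P$ be a phase of $T$ and let $0<r\le1$. On the part of $E_T$ where $|\nabla P^T(y)-\beta^T|\lesssim r$, the values of $P(x)-\beta\cdot x$ are covered by $\lesssim m_T(\beta)$ intervals of length $\varepsilon_Tr^2$.*

**Proof.** Take a maximal $r$-separated subset of this set in the $y$ coordinates. The balls of radius $r/2$ about its points are disjoint and lie in $B_2$. On them $|\nabla P^T-\beta^T|\lesssim r$, by (12). So there are $\lesssim m_T(\beta)$ such points. On the ball of radius $r$ about each point, $P^T(y)-\beta^T\cdot y$ oscillates by $\lesssim r^2$. $\blacksquare$

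## 4. Wave packets

The parameters $\lambda$ and $L$ range over $\{1,4,16,\dots\}$. We will use $\lambda$ to treat the frequencies $\lambda\le\rho<4\lambda$.

### Controlling the supremum in $\rho$

Put $N=5N_0+5$. Fix an even $\zeta\in C_c^\infty(-1,1)$ such that $\hat\zeta$ vanishes to order at least $N$ at $0$ and $|\hat\zeta|\ge1$ on $[1,4]$.

Consider a function
$$W(\rho,x)=\sum_jc_j(x)e^{i\rho\Phi_j(x)},\qquad\rho\in\mathbb R,$$
with real $\Phi_j$ and $\sum\|c_j\|_1<\infty$. Let $\mu_\beta$ be the sum of the push-forwards of $c_j\,dx$ under the maps $x\mapsto\Phi_j(x)-\beta\cdot x$. Define a function on $\mathbb R$ by
$$V_\beta W=\lambda^{d/2}\,\big(\lambda\zeta(\lambda\,\cdot)\big)*\mu_\beta .$$
Then
$$\int e^{i\rho p}V_\beta W(p)\,dp=\lambda^{d/2}\hat\zeta(\rho/\lambda)\int W(\rho,x)e^{-i\rho\beta\cdot x}dx.\tag{16}$$
In particular,
$$\sup_{\lambda\le\rho\le4\lambda}|\mathcal F_\rho (W(\rho,\cdot))(\beta)|\lesssim\|V_\beta W\|_1.\tag{17}$$

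Suppose $|W(\rho,x)|\le(1+|\rho|/\lambda)\,b(x)$ for all real $\rho$. Plancherel's theorem, first in $p$ and then in $\beta$, gives
$$\int\|V_\beta W\|_2^2\,d\beta\lesssim\lambda\|b\|_2^2\int|\hat\zeta(t)|^2|t|^{-d}(1+|t|)^2dt\lesssim\lambda\|b\|_2^2.\tag{18}$$

### Smoothing

Fix a real $\eta\in C_c^\infty(B_1)$ with integral $1$ and vanishing moments of orders $1$ and $2$. Let $\eta_s=s^{-d}\eta(\cdot/s)$ and $a_\lambda=a*\eta_{\lambda^{-1/2}}$.

For a phase $P$ of $T$ and $0<\varepsilon\le\varepsilon_T$, define $P_\varepsilon$, which also depends on $T$, by
$$(P_\varepsilon)^T=P^T*\eta_s,\qquad s=(\varepsilon/\varepsilon_T)^{1/2}.$$
By (12), $|P_\varepsilon-P|\lesssim\varepsilon$ on $E_T$.

We have $|1-\hat\eta(\xi)|\lesssim\min(1,|\xi|^3)$. Apply Plancherel's theorem to $a\in H^1$, and to the product of $P^T$ with a cutoff that equals $1$ on $B_2$ and is supported in $B_3$. That product is bounded in $H^2$. We obtain
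$$\sum_\lambda\lambda\|a-a_\lambda\|_2^2<\infty,\qquad\sum_{\varepsilon=4^{-m}\le\varepsilon_T}\varepsilon^{-2}\|P_\varepsilon-P\|_{L^2(E_T)}^2\lesssim|T|.\tag{19}$$

### Packets

Let $\varepsilon=1/(\lambda L)\le\varepsilon_T$. Use a smooth partition of unity at scale $s$ in $y$ to split $a_\lambda\psi_Te^{i\rho P_\varepsilon}$ into *packets* $w=c_we^{i\rho P_\varepsilon}$. We arrange that $c_w$ is supported in $B(y_w,s)$, where $y_w\in B_1$, and that these balls have bounded overlap.

The amplitudes satisfy $|\partial_y^jc_w|\lesssim_js^{-|j|}$. For the factor $a_\lambda$, this uses $\lambda^{1/2}\|A_T\|\le1/s$. Put
$$\tau_w=|\nabla P^T(y_w)-\beta^T|/s .$$

**Lemma 7.** *For fixed $T,P,\lambda,L$ and every $R\ge0$,*
$$\sum_{w:\ \tau_w\ge R}\|V_\beta w\|_1\lesssim v_T\,m_T(\beta)\,L^{N_0}(1+R/L)^{-4N_0-4}.$$

**Proof.** Substitute $y=y_w+sz$. Up to a constant, $P_\varepsilon(x)-\beta\cdot x$ equals $\varepsilon$ times the sum of two functions of $z$. One is linear with slope $\tau_w$. The other has all derivatives $O(1)$ on $|z|\le1$.

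The Jacobian is $|T|s^d=v_T\varepsilon^{d/2}$. Integrating by parts against the linear phase gives, for all real $\rho$,
$$\Big|\int we^{-i\rho\beta\cdot x}dx\Big|\lesssim v_T\varepsilon^{d/2}(1+|\rho|\varepsilon)^N(1+|\rho|\varepsilon\tau_w)^{-N}.$$
By (16), Fourier inversion and the vanishing of $\hat\zeta$ at $0$,
$$\|V_\beta w\|_\infty\lesssim\lambda v_T(1+\tau_w/L)^{-N}.$$
The support of $V_\beta w$ has length $\lesssim\lambda^{-1}(1+\tau_w/L)$. Hence
$$\|V_\beta w\|_1\lesssim v_T(1+\tau_w/L)^{1-N}\le v_TL^{N_0}(1+\tau_w)^{-N_0}(1+\tau_w/L)^{-4N_0-4}.$$
Finally, $\sum_w(1+\tau_w)^{-N_0}\lesssim m_T(\beta)$, by taking $r=s$ in the definition of $m_T$. $\blacksquare$

**Lemma 8.** *Fix $T$, a phase $P$ of $T$, and $L$. Let $\lambda\le\rho<4\lambda$ and $\varepsilon=1/(\lambda L)$. For almost every $\beta$,*
$$\mathcal F_\rho(a_\lambda\psi_Te^{i\rho P_\varepsilon})(\beta)-S_\rho[a\psi_T,P](\beta)\to0\qquad(\rho\to\infty).$$

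**Proof.** Constants in this proof may depend on $T$, $L$ and $\beta$. The map $\nabla P$ is Lipschitz. By the area formula, for almost every $\beta$ the equation $\nabla P=\beta$ has finitely many solutions $z_j$ in $\overline E_T$, and $\nabla P$ has an invertible derivative at each. By compactness,
$$|\nabla P(x)-\beta|\gtrsim\operatorname{dist}(x,\{z_j\})\quad\text{on }E_T.$$
If there are no solutions, read the distance as $1$.

Let $\theta\in C_c^\infty(\mathbb R^d)$ equal $1$ on $B_1$. For large $R$, insert the cutoff $\sum_j\theta(\sqrt\rho\,(x-z_j)/R)$. Multiplying by the complementary cutoff preserves the derivative bounds on packets. For large $\rho$ it leaves only packets with $\tau_w\gtrsim R$. By the proof of Lemma 7 and by (17), their total contribution is $O(1/R)$.

Near $z_j$ substitute $x=z_j+z/\sqrt\rho$. The mollifier preserves quadratic polynomials and has scale $O(\rho^{-1/2})$. Therefore
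$$\rho\big(P_\varepsilon(x)-P(z_j)-\beta\cdot(x-z_j)\big)\to\tfrac12\langle P''(z_j)z,z\rangle$$
locally uniformly in $z$. After removing the factor $e^{i\rho(P(z_j)-\beta\cdot z_j)}$, this part of the integral tends to
$$(a\psi_T)(z_j)\,(2\pi)^{-d/2}\int\theta(z/R)e^{i\langle P''(z_j)z,z\rangle/2}dz .$$
Let $R\to\infty$ and evaluate the Fresnel integral. $\blacksquare$

## 5. Proof of Theorem 4

With $\varepsilon=1/(\lambda L)$, define
$$u_{T,L}=\begin{cases}a_\lambda\psi_T\big(e^{i\rho(G_T)_\varepsilon}-e^{i\rho(H_T)_\varepsilon}\big),&\varepsilon\le\varepsilon_T,\\0,&\varepsilon>\varepsilon_T.\end{cases}$$

For all real $\rho$ we have
$$|u_{T,4L}-u_{T,L}|\lesssim|\rho|\,\varepsilon\,b_{T,\varepsilon},\qquad 0\le b_{T,\varepsilon}\lesssim\mathbf 1_{U_T},\qquad\sum_{\varepsilon=4^{-m}}\|b_{T,\varepsilon}\|_2^2\lesssim|T|.\tag{20}$$
Indeed, for $\varepsilon\le\varepsilon_T$ take $b_{T,\varepsilon}=\varepsilon^{-1}\mathbf 1_{U_T}\sum_P|P_{\varepsilon/4}-P_\varepsilon|$ and use (19). At most one scale has $\varepsilon/4\le\varepsilon_T<\varepsilon$. There take $b_{T,\varepsilon}=\mathbf 1_{U_T}$, since the two smoothed phases differ by $O(\varepsilon_T)$. At larger scales take $b_{T,\varepsilon}=0$.

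Fix $J\in\{1,4,16,\dots\}$ and put $L_k=J\Theta^k$. For large $\lambda$, identity (14) with $\Xi[P]=e^{i\rho P}$ gives
$$ae^{i\rho g}=\underbrace{(a-a_\lambda)e^{i\rho g}+a_\lambda}_{\mathrm I}+\underbrace{\sum_k\sum_{T\in\mathcal T_k}u_{T,L_k}}_{\mathrm{II}}+\underbrace{\sum_k\sum_{L\ge L_k}\sum_{T\in\mathcal T_k}(u_{T,4L}-u_{T,L})}_{\mathrm{III}} .$$
The series converge absolutely in $L^1$, by (13) and (20). We apply $\mathcal F_\rho$ with $\lambda\le\rho<4\lambda$.

### Part I tends to zero

For $\beta\ne0$,
$$\mathcal F_\rho a_\lambda(\beta)=(\rho/2\pi)^{d/2}\hat a(\rho\beta)\,\hat\eta(\rho\beta/\sqrt\lambda)\to0.$$
For $W=(a-a_\lambda)e^{i\rho g}$, the function $V_\beta W$ is supported in an interval of length $\lesssim1+|\beta|$. By (18) and (19), $\sum_\lambda\|V_\beta W\|_2^2<\infty$ for almost every $\beta$. Cauchy–Schwarz and (17) give $\mathcal F_\rho(\mathrm I)(\beta)\to0$ almost everywhere.

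### Part II gives the main term

Put $S_{\rho,T}=S_\rho[a\psi_T,G_T]-S_\rho[a\psi_T,H_T]$. By Lemma 8, for each $T\in\mathcal T_k$,
$$\mathcal F_\rho u_{T,L_k}-S_{\rho,T}\to0\quad\text{almost everywhere}.$$
We check that these limits may be summed.

By (17), Lemma 7 with $R=0$, (15) and (11),
$$\sum_k\sum_{\mathcal T_k}\sup_{\rho\ge1}|\mathcal F_\rho u_{T,L_k}(\beta)|\lesssim\sum_kL_k^{N_0}\sum_{\mathcal T_k}v_Tm_T(\beta)\lesssim J^{N_0}M(\beta).$$
By (4) and (12),
$$\int\sup_\rho|S_{\rho,T}|\,d\beta\lesssim\sum_P\int_{E_T}|\det P''|^{1/2}dx\lesssim(|T|\,|T|^*)^{1/2}.\tag{21}$$
The sum of the right side over $\mathcal T_k$ is at most $C_0^k\Lambda^{-k/2}$, which is summable in $k$. Dominated convergence for series now gives
$$\mathcal F_\rho(\mathrm{II})-\sum_TS_{\rho,T}\to0\quad\text{almost everywhere}.$$

To identify the sum, fix $\rho$ and a bounded Borel function $\Psi$. Apply (14) to
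$$\Xi[P]=|\det P''|^{1/2}e^{i\pi\operatorname{sgn}P''/4}e^{i\rho(P-x\cdot\nabla P)}\Psi(\nabla P).$$
Multiply by $a$ and integrate termwise, as (21) permits. By (4),
$$\int S_\rho[a,g]\,\Psi\,d\beta=\int\sum_TS_{\rho,T}\,\Psi\,d\beta .$$
So, for almost every $\beta$, we have $\sum_TS_{\rho,T}(\beta)=S_\rho[a,g](\beta)$ for all rational $\rho>0$. Both sides are continuous in $\rho$, so the equality holds for all $\rho>0$.

### Part III is small

For $\kappa\in\{1,2,4,\dots\}$ let $\mathcal T_{k,\kappa}=\{T\in\mathcal T_k:\kappa/2<\kappa_T\le\kappa\}$. For each $k$, only $\lesssim k+1$ of these classes are nonempty. Fix $k,\kappa,L,\lambda$, and put
$$W=\sum_{T\in\mathcal T_{k,\kappa}}(u_{T,4L}-u_{T,L}),\qquad\delta^2=L^{5/2}\varepsilon\kappa=\frac{L^{3/2}\kappa}\lambda .$$

By (20), estimate (18) applies with $b$ a constant multiple of $L^{-1}\sum_Tb_{T,\varepsilon}$. The first and last bounds in (13) give
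$$\sum_\lambda\int\delta^2\|V_\beta W\|_2^2\,d\beta\lesssim L^{-1/2}\kappa\,C_0^k\sum_{\mathcal T_{k,\kappa}}|T|\lesssim C_0^{2k}L^{-1/2}.\tag{22}$$

Split each term of $W$ into packets at its own scale $\varepsilon'\in\{\varepsilon,\varepsilon/4\}$. For a given $\beta$, call a packet *near* if $\tau_w<L^{5/4}$, and *far* otherwise. By Lemma 7,
$$\sum_{w\text{ far}}\|V_\beta w\|_1\lesssim L^{-1}\sum_{\mathcal T_{k,\kappa}}v_Tm_T(\beta).\tag{23}$$

**Claim.** *The values of $P_{\varepsilon'}(x)-\beta\cdot x$ on the supports of all near packets are covered by $\lesssim M(\beta)(2C_0)^{2k}$ intervals of length $\delta^2$.*

*Proof.* Consider a near packet belonging to $T$ and $P$, and put $r=L^{5/4}(\varepsilon'/\varepsilon_T)^{1/2}$.

*Case 1: $r\le1$.* On the packet, $|\nabla P^T-\beta^T|\lesssim r$. Also $\varepsilon_Tr^2\le\delta^2$ and $|P_{\varepsilon'}-P|\lesssim\delta^2$. By Lemma 6, all such packets of $T$ together require $\lesssim m_T(\beta)$ intervals.

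*Case 2: $r>1$.* Now $\varepsilon_T<\delta^2$ and $|\beta^T|\lesssim r$. Both $g^T$ and $\nabla g^T$ are bounded on $B_1$. Hence, almost everywhere on $U_T$,
$$|P_{\varepsilon'}-g|\lesssim\varepsilon_T<\delta^2,\qquad|\nabla g-\beta|\lesssim\varepsilon_T\|A_T^{-1}\|\,r=(\varepsilon_T\kappa_T)^{1/2}r\le\delta.\tag{24}$$
If $\delta>1$, then $|\beta|\lesssim\delta$. All the values arising in this case are then $O(\delta^2)$, and $O(1)$ intervals suffice.

Suppose $\delta\le1$. Let $T'$ be the last ancestor of $T$ with $\varepsilon_{T'}\ge\delta^2$, and put $r'=\delta/\varepsilon_{T'}^{1/2}\le1$. The next node on the path to $T$ has height less than $\delta^2$. By Lemma 5(b), in the coordinates of $T'$, the set $U_T$ lies within distance $\lesssim r'$ of the closed set $F$ belonging to $T'$.

Lemma 5(a), (24) and $\|A_{T'}\|\le\varepsilon_{T'}^{1/2}$ now give
$$|P_{\varepsilon'}-G_{T'}|\lesssim\delta^2,\qquad|\nabla(G_{T'})^{T'}-\beta^{T'}|\lesssim r'\quad\text{on }U_T .$$
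These bounds hold everywhere on $U_T$ by continuity, since $U_T$ is the closure of an open set. The number $r'$ depends only on $T'$ and $\delta$. So, by Lemma 6, all packets leading to the same $T'$ together require $\lesssim m_{T'}(\beta)$ intervals.

Summing over nodes of generation at most $k$ and using (15) proves the claim. $\square$

Since $\delta^2\ge1/\lambda$, the functions $V_\beta w$ of all near packets vanish outside a common set of measure $\lesssim M(\beta)(2C_0)^{2k}\delta^2$. Apply Cauchy–Schwarz to $V_\beta W$ on this set, and use (23) off it. We get
$$\|V_\beta W\|_1\lesssim M(\beta)^{1/2}(2C_0)^k\,\delta\|V_\beta W\|_2+L^{-1}\sum_{\mathcal T_{k,\kappa}}v_Tm_T(\beta).\tag{25}$$

Put
$$Y_{k,\kappa,L}(\beta)=(2C_0)^k\Big(\sum_\lambda\delta^2\|V_\beta W\|_2^2\Big)^{1/2}.$$
By (22) and (11),
$$\sum_k\sum_\kappa\sum_{L\ge\Theta^k}\|Y_{k,\kappa,L}\|_{L^2(d\beta)}\lesssim\sum_k(k+1)(2C_0^2)^k\Theta^{-k/4}<\infty .$$
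Thus $\sum Y_{k,\kappa,L}(\beta)<\infty$ for almost every $\beta$.

For such $\beta$, the first term on the right of (25) tends to $0$ as $\lambda\to\infty$, and it is at most $M(\beta)^{1/2}Y_{k,\kappa,L}(\beta)$. Its sum over $k$, $\kappa$ and $L\ge L_k$ therefore tends to $0$. By (15) and (11), the second terms sum to $\lesssim M(\beta)/J$. Hence (17) gives
$$\limsup_{\rho\to\infty}|\mathcal F_\rho(\mathrm{III})(\beta)|\lesssim M(\beta)/J .$$

### Conclusion

For almost every $\beta$ and every $J\in\{1,4,16,\dots\}$, the three parts give
$$\limsup_{\rho\to\infty}\big|\mathcal F_\rho(ae^{i\rho g})(\beta)-S_\rho[a,g](\beta)\big|\lesssim M(\beta)/J .$$
Letting $J\to\infty$ proves Theorem 4. $\blacksquare$

## 6. Proof of Theorem 3

Let $\mathcal U$ be the set of strictly positive functions in the closure of $C^\infty(S^{n-1})$ in $C^{1,\omega}(S^{n-1})$. It is an open subset of a Banach space. For $u\in\mathcal U$, let $D_u$ be the domain with radial function $u$, and put
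$$\mathcal M(u,\alpha)=\sup_{\rho>0}\rho^{(n+1)/2}|\hat{\mathbf 1}_{D_u}(\rho\alpha)| .$$
This is even in $\alpha$ and lower semicontinuous in $u$. Let $\sigma$ be normalized measure on the sphere. By Fatou's lemma, the sets
$$\mathcal O_m=\big\{u\in\mathcal U:\ \sigma\{\alpha:\mathcal M(u,\alpha)>m\}>1-1/m\big\}$$
are open. Any $u\in\bigcap_m\mathcal O_m$ gives the required domain. By Baire's theorem, it suffices to approximate each smooth $u\in\mathcal U$ by elements of $\mathcal O_m$.

**Choice of patches.** By Sard's theorem, the directions $\alpha$ for which both $\pm\alpha$ are regular values of the Gauss map of $\partial D_u$ form an open set of full measure. For such $\alpha$, the second fundamental form is definite at a boundary point maximizing $\alpha\cdot x$.

By Vitali's theorem, choose finitely many small closed caps $V_i$ and slightly larger open caps $V_i'$ in this set, with the following properties:

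- the sets $\pm V_i'$ are pairwise disjoint;
- $\sigma(\bigcup_i\pm V_i)>1-1/m$;
- $V_i'$ is the diffeomorphic Gauss image of a boundary patch $\Gamma_i$, which is the graph of a function $g$ with definite Hessian.

**The perturbation.** On each patch, replace $g$ by
$$g(x)+At^2\theta(x)\cos(x_1/t).$$
Here $\theta$ is a smooth cutoff supported in the patch, equal to $1$ near the points with normal in $V_i$.

For fixed $A$ and $t\to0$, the radial function changes by $O(t)$ in $C^1$ and by $O(1)$ in $C^2$. It therefore changes by $O(t/\omega(t))=o(1)$ in $C^{1,\omega}$.

**Counting tangent points.** Let $\alpha\in V_i$, let $A$ be large, and let $t$ be small in terms of $A$. The constants below do not depend on $\alpha$, $A$ or $t$.

The points with normal $\pm\alpha$ outside $\Gamma_i$ are unchanged. Their total contribution to the sum in (3) is at most $C$ in absolute value.

On $\Gamma_i$, let $x^0$ be the old solution of $\nabla g=\beta$, where $\beta=-\alpha'/\alpha_n$. All new tangent points lie within $O(At)$ of $x^0$, where $\theta=1$. The equations $\partial_jg=\beta_j$ for $j\ge2$ define a curve through $x^0$, parametrized by $x_1$. Along it, the remaining equation is
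$$\partial_1g-\beta_1=At\sin(x_1/t).$$
The left side is at most $C|x_1-x_1^0|$ in absolute value. By the intermediate value theorem, there are at least $cA$ solutions.

For almost every $\alpha$ all tangent points are nondegenerate, by Sard's theorem. At these solutions the Hessian is $g''-A\cos(x_1/t)\,e_1\otimes e_1$. Its determinant is at most $CA$ in absolute value. Its restriction to $e_1^\perp$ is definite of a fixed sign, so the index takes at most two consecutive values.

The coefficients $c_xi^{I(x)}$ of these points thus lie on two perpendicular rays, and each has modulus at least $cA^{-1/2}$. Consequently, for the perturbed radial function $\tilde u$,
$$\Big|\sum_{x\in Z(\alpha)}c_xi^{I(x)}\Big|\ge cA^{1/2}-C .$$

By Dirichlet's simultaneous approximation theorem, a finite exponential sum returns arbitrarily close to its value at $\rho=0$ for arbitrarily large $\rho$. So (3) gives $\mathcal M(\tilde u,\alpha)\ge cA^{1/2}-C$ for almost every $\alpha\in\bigcup_i\pm V_i$. Choose $A$ so that this exceeds $m$, and then let $t\to0$. $\blacksquare$
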